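\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathscr B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Envelopes of Manin triples in characteristic 2]{Envelopes of Manin triples and admissible $r$-matrices for Lie superalgebras in characteristic $2$}
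\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benayadi and Bouarroudj constructed a Manin triple from two dual Lie superalgebras in characteristic $2$ under two conditions on the squarings. We prove a theorem that assumes neither these conditions nor the existence of squarings: every $\mathbb Z/2$-graded Manin triple of Lie algebras, with an even or an odd form, is a reduction of a Manin triple of Lie superalgebras. We compute the least dimension of such an envelope and show that the minimal one is unique up to a central change of the squaring. The two conditions turn out to be independent, as those authors conjectured. We also answer three of their questions. In particular, we determine the Lie superalgebras that have a non-trivial admissible $r$-matrix, and we show that an invariant form together with a symplectic form does not force a Manin decomposition, even for $2$-step nilpotent algebras.
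\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\K$ is a field of characteristic $2$ and all spaces are finite-dimensional. The field is arbitrary unless we say that it is algebraically closed.

\subsection{Manin triples for Lie (super)algebras}
The correspondence between Lie bialgebras and Manin triples is due to Drinfeld \cite{D}. Olshansky \cite{O} and Leites and Shapovalov \cite{LSh} studied its super version, in which the invariant form may be odd.

In characteristic $2$, a Lie superalgebra is a graded Lie algebra with an additional operation, the squaring. The main theorem of Benayadi and Bouarroudj \cite[Theorem 3.1.1]{BB2} starts from Lie superalgebra structures on $\fg$ and on $\fg^*$. It makes $\fg\oplus\fg^*$ a Manin triple with an even form, provided Drinfeld's cocycle condition and two further conditions, one for each squaring, are satisfied. These authors conjectured that the resulting cocycle conditions for the two cobrackets are not equivalent \cite[\S3.3]{BB2}. The case of an odd form appears among their open problems.

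Our main result, Theorem \ref{main}, assumes only Drinfeld's condition and covers both parities. To a graded Manin triple $(\fh,\fg,\fk)$ of Lie algebras we attach two integers $\df(\fg)$ and $\df(\fk)$, which vanish in the situation of \cite{BB2}. We prove that $\fh$ is always a reduction of a Manin triple of Lie superalgebras, that the least dimension of such a triple is
\[
\dim\fh+2\df(\fg)+2\df(\fk),
\]
and that the triple of this dimension is essentially unique. The enlargement cannot be avoided: every pair of non-negative integers occurs as $(\df(\fg),\df(\fk))$, even when $\fg$ and $\fk$ are Lie superalgebras. This proves the conjecture in a strong form (Corollary \ref{indep}).

The models for this theorem are the minimal $p$-envelope of a modular Lie algebra \cite[Ch.~2]{SF} and ``method 2'' of Bouarroudj, Lebedev, Leites and Shchepochkina \cite{BLLS}, which superizes a graded Lie algebra by adjoining the squares of its odd elements. Neither construction keeps track of a non-degenerate invariant form. To do so we use the double extensions of Medina and Revoy \cite{MR1,MR2}, which were adapted to characteristic $2$ in \cite{BB1,BB2}.

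\subsection{$r$-Matrices}
Feldvoss \cite{F}, following Michaelis \cite{M}, determined the Lie algebras over an algebraically closed field that have a non-trivial triangular or quasi-triangular Lie bialgebra structure. On a Lie superalgebra in characteristic $2$, an $r$-matrix must also be \emph{admissible}. Problem (3) of \cite[\S5]{BB2} asks which Lie superalgebras have a non-trivial admissible $r$-matrix. By Theorem \ref{rmat}, over any field, these are exactly the ones with a non-zero bracket. Over an algebraically closed field, we also list those that have no non-trivial \emph{triangular} admissible $r$-matrix.

\subsection{Invariant forms and symplectic forms}
Over an algebraically closed field of characteristic $0$, a Lie algebra with both a non-degenerate invariant symmetric form and a symplectic form is a Manin triple. This was proved by Bajo, Benayadi and Medina \cite{BBM}, and superized by Barreiro and Benayadi \cite{BaB}. Item (5) of \cite[\S5]{BB2} asks whether it remains true in characteristic $2$. It does not. Theorem \ref{split} determines the spectra of the derivation linking the two forms for which the statement survives, both in general and for $2$-step nilpotent algebras. Remark \ref{noDE} answers Problem (4)(i) of \cite[\S5]{BB2}, also in the negative.

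The sequel \cite{BBE} to \cite{BB2} treats left-symmetric structures and Lagrangian extensions. We know of no later work on the questions considered here.

\medskip
\noindent\textbf{Notation.} We write $\fz(\fg)$ for the centre of $\fg$, and $p(u)$ for the parity of $u$. We put $u\wedge v=u\otimes v+v\otimes u$; these tensors span $\Lambda^2\fg$, the space of alternating forms on $\fg^*$. A map $\phi$ is \emph{semilinear} if it is additive and $\phi(\lambda x)=\lambda^2\phi(x)$.

\section{Background}

\subsection{Lie superalgebras in characteristic $2$}
``Graded'' means $\mathbb Z/2$-graded, and Lie brackets are alternating. In any Lie algebra over $\K$, the operator $\ad_x^2$ is a derivation, and
\begin{equation}\label{polar}
\ad_{x+y}^2=\ad_x^2+\ad_y^2+\ad_{[x,y]}.
\end{equation}
A \emph{squaring} on a graded Lie algebra $\fg$ is a map $s\colon\fg_\od\to\fg_\ev$ such that
\[
s(\lambda x)=\lambda^2s(x),\qquad s(x+y)=s(x)+s(y)+[x,y],\qquad \ad_{s(x)}=\ad_x^2.
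\]
A \emph{Lie superalgebra} is a graded Lie algebra with a squaring. The following lemma is the analogue of Jacobson's criterion for the existence of a $p$-structure.

\begin{Lemma}[Squarings and bases]\label{jac}
Let $x_1,\dots,x_n$ be a basis of $\fg_\od$, and let $a_i\in\fg_\ev$ satisfy $\ad_{a_i}=\ad_{x_i}^2$. There is a unique squaring with $s(x_i)=a_i$. All other squarings are obtained by adding to $s$ an arbitrary semilinear map $\fg_\od\to\fz(\fg)_\ev$.
\end{Lemma}
\begin{proof}
The first two axioms force $s(\sum\lambda_ix_i)=\sum\lambda_i^2a_i+\sum_{i<j}\lambda_i\lambda_j[x_i,x_j]$, and this map satisfies them. The third axiom follows from \eqref{polar}. The last assertion is immediate from the axioms.
\end{proof}

\subsection{Invariant forms and symplectic forms}\label{forms}
Let $\B$ be a non-degenerate symmetric form on a space with an alternating bracket. It is \emph{invariant} if and only if the trilinear form $\Omega(u,v,w):=\B([u,v],w)$ is alternating. In this case every $\ad_x$ is self-adjoint, so
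\begin{equation}\label{adj}
\B(\ad_x^2u,v)=\B([x,u],[x,v]).
\end{equation}
Pairing the Jacobi expression in $u,v,w$ with a fourth vector $t$ gives
\begin{equation}\label{J}
J(u,v,w,t):=\B([u,v],[w,t])+\B([u,w],[v,t])+\B([u,t],[v,w]).
\end{equation}
Thus the Jacobi identity means that $J=0$. The form $J$ is symmetric and vanishes when two arguments coincide.

As in \cite{BB2}, a \emph{NIS} is a non-degenerate invariant symmetric form with $\B(x,x)=0$ for $x$ odd. We always take it homogeneous.

We call \emph{symplectic} what \cite{BB2} calls a closed $\od$-antisymmetric ortho-orthogonal form. This is an even non-degenerate symmetric form $\omega$ with $\omega(x,x)=0$ for $x$ even, such that
\[
\omega([u,v],w)+\omega([v,w],u)+\omega([w,u],v)=0,\qquad \omega(s(x),u)=\omega(x,[x,u])\quad\text{for $x$ odd}.
\]
Let $\B$ be an even NIS. By \cite[Prop.~2.4.1]{BB2}, the symplectic forms are the forms $\B(\Delta(\cdot),\cdot)$, where $\Delta$ is an even invertible self-adjoint derivation with $\B(\Delta x,x)=0$ for $x$ even, and $\Delta s(x)=[\Delta x,x]$ for $x$ odd.

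\subsection{Manin triples}
A \emph{graded Manin triple} $(\fh,\fg,\fk)$ of parity $\eps$ is a graded Lie algebra $\fh$ with a NIS $\B$ of parity $\eps$, together with graded isotropic subalgebras $\fg$ and $\fk$ such that $\fh=\fg\oplus\fk$. The form $\B$ is then alternating. A \emph{super Manin triple} has, in addition, a squaring on $\fh$ that preserves $\fg$ and $\fk$. For $\eps=\ev$, these are the Manin triples of \cite{BB2}.

Let $\fg$ and $\fk$ be graded Lie algebras \emph{in duality of parity} $\eps$. This means that $\fk=\fg^*$ if $\eps=\ev$, and that $\fk$ is $\fg^*$ with the parity reversed if $\eps=\od$. Put $\B(x+f,y+h)=f(y)+h(x)$ on $\fh=\fg\oplus\fk$. There is exactly one alternating bracket on $\fh$ that extends the given ones and leaves $\B$ invariant. It is even, and it is given by
\[
[x,f]=x\circ\ad_f+f\circ\ad_x\in\fg\oplus\fk\qquad(x\in\fg,\ f\in\fk).
\]
Define $c_\fg\colon\fg\to\Lambda^2\fg$ by $c_\fg(x)(f,h)=\B(x,[f,h])$, and define $c_\fk$ symmetrically. Writing subscripts for the components in $\fg\oplus\fk$, we have
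\begin{equation}\label{act}
(x\cdot c_\fg(y))(f,h)=\B([x,f]_\fk,[y,h]_\fg)+\B([x,h]_\fk,[y,f]_\fg).
\end{equation}

\begin{Lemma}[Drinfeld's condition]\label{drin}
The triple $(\fh,\fg,\fk)$ is a graded Manin triple if and only if
\begin{equation}\label{coc}
c_\fg([x,y])=x\cdot c_\fg(y)+y\cdot c_\fg(x)\qquad\text{for all }x,y\in\fg.
\end{equation}
\end{Lemma}
\begin{proof}
The form $J$ vanishes when three arguments lie in $\fg$, or three lie in $\fk$. By \eqref{act}, the value $J(x,y,f,h)$ is the sum of the three terms of \eqref{coc}, evaluated at $(f,h)$.
\end{proof}

\section{Envelopes of Manin triples and admissible $r$-matrices}

\subsection{The main theorem}
Let $(\fh,\fg,\fk)$ be a graded Manin triple. Inside $\End(\fh)$, define the \emph{defect}
\[
\df(\fg):=\dim\frac{\ad(\fg_\ev)+\Span\{\ad_x^2\mid x\in\fg_\od\}}{\ad(\fg_\ev)},
\]
and define $\df(\fk)$ in the same way. By \eqref{polar}, the map $x\mapsto\ad_x^2$ is semilinear modulo $\ad(\fg_\ev)$. So it suffices to let $x$ run through a basis, and $\df(\fg)\le\dim\fg_\od$.

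An \emph{envelope} of $(\fh,\fg,\fk)$ consists of the following data:
\begin{itemize}
\item a super Manin triple $(\hat\fh,\hat\fg,\hat\fk)$ of the same parity;
\item a graded isotropic ideal $I$ of the Lie algebra $\hat\fh$, with $I=(I\cap\hat\fg)\oplus(I\cap\hat\fk)$;
\item an isomorphism of graded Manin triples $I^\perp/I\cong\fh$.
\end{itemize}
Here $I^\perp=(I^\perp\cap\hat\fg)\oplus(I^\perp\cap\hat\fk)$ is an ideal, and $I^\perp/I$ inherits the form and the decomposition. Note that $\dim\hat\fh=\dim\fh+2\dim I$.

\begin{Theorem}[On envelopes of Manin triples]\label{main}
Let $(\fh,\fg,\fk)$ be a graded Manin triple, even or odd, over any field of characteristic $2$. Put $n=\df(\fg)+\df(\fk)$.
\begin{enumerate}
\item[(i)] Every envelope has dimension at least $\dim\fh+2n$.
\item[(ii)] There is an envelope of dimension $\dim\fh+2n$. It is obtained from $\fh$ by $n$ double extensions. In particular, $\fh$ itself can be made a super Manin triple if and only if $n=0$.
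\item[(iii)] In an envelope of dimension $\dim\fh+2n$, the ideal $I$ is central. Any two such envelopes are related by an isomorphism of graded Manin triples that matches their ideals and induces the identity on $\fh$. Under this isomorphism, the two squarings differ by a pair of semilinear maps
\[
\hat\fg_\od\to\fz(\hat\fh)\cap\hat\fg_\ev,\qquad \hat\fk_\od\to\fz(\hat\fh)\cap\hat\fk_\ev,
\]
and every such pair occurs.
\end{enumerate}
\end{Theorem}

The proof is given in \S\ref{proof}. First we relate the defects to the conditions of \cite{BB2}.

\subsection{A cohomological interpretation of the defects}
Suppose that $\fg$ and $\fk$ are Lie superalgebras in duality. Put
\[
o_\fg(x):=c_\fg(s_\fg(x))+x\cdot c_\fg(x)\qquad\text{for }x\in\fg_\od,
\]
and define $o_\fk$ symmetrically. The map $c_\fg$ is a $1$-cocycle of the Lie \emph{super}algebra $\fg$ if \eqref{coc} holds and $o_\fg=0$. The map $o_\fg$ is the analogue of Hochschild's obstruction for a cocycle to be restricted \cite{H}. For $\eps=\ev$, part (i) below is essentially \cite[Theorem 3.1.1 and Prop.~3.3.1]{BB2}.

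\begin{Theorem}[Prescribed squarings]\label{presc}
Let $\fg$ and $\fk$ be Lie superalgebras in duality of either parity.
\begin{enumerate}
\item[(i)] The two structures extend to a super Manin triple on $(\fg\oplus\fk,\B)$ if and only if \eqref{coc} holds, $o_\fg=0$ and $o_\fk=0$. The extension is unique.
\item[(ii)] Suppose that \eqref{coc} holds. Then $o_\fg$ is a semilinear map $\fg_\od\to(\Lambda^2\fg)^\fg$, and $\df(\fg)$ is the dimension of the span of $o_\fg(\fg_\od)$ modulo $c_\fg(\fz(\fg)_\ev)$. The same holds for $\fk$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Lemma \ref{drin}, we may assume \eqref{coc}. For $x\in\fg_\od$, consider the derivation $E_x:=\ad_x^2+\ad_{s_\fg(x)}$ of $\fh$. It is self-adjoint and kills $\fg$, so its image lies in $\fg^\perp=\fg$. By \eqref{adj} and \eqref{act},
\[
\B(E_xf,h)=\B([x,f],[x,h])+\B(s_\fg(x),[f,h])=o_\fg(x)(f,h)\qquad(f,h\in\fk).
\]
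Hence $E_x=0$ if and only if $o_\fg(x)=0$. Part (i) now follows from Lemma \ref{jac}, applied to the union of a basis of $\fg_\od$ and a basis of $\fk_\od$.

By \eqref{polar}, $E_x$ is semilinear in $x$. A derivation that kills $\fg$ commutes with $\ad(\fg)$, so $o_\fg(x)$ is invariant. Finally, for $a\in\fg_\ev$, the equality $\sum\lambda_iE_{x_i}=\ad_a$ holds on $\fh$ if and only if $a\in\fz(\fg)$ and $\sum\lambda_io_\fg(x_i)=c_\fg(a)$. Since $E_x\equiv\ad_x^2$ modulo $\ad(\fg_\ev)$, this gives the formula for $\df(\fg)$.
\end{proof}

\subsection{An example}
Fix $\eps$. Let $\fg$ have a basis $x,y,u,v$, where $x$ and $u$ are odd, $y$ is even, and $p(v)=\od+\eps$. Let $\fk$ have the dual basis, so that $p(w^*)=p(w)+\eps$. Let the only non-zero brackets of basis vectors be
\[
[x,y]=u\ \text{ in }\fg,\qquad [y^*,v^*]=x^*\ \text{ in }\fk.
\]
Both algebras are $2$-step nilpotent. By Lemma \ref{jac}, they are Lie superalgebras for the squarings that vanish on the odd basis vectors.

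We have $c_\fg(x)=y\wedge v$, and $c_\fg$ kills $y$, $u$ and $v$. Since $y$, $u$ and $v$ annihilate $y\wedge v$, condition \eqref{coc} holds. The remaining non-zero brackets in $\fh$ are
\[
[x,u^*]=y^*,\qquad [y,u^*]=x^*,\qquad [x,y^*]=v,\qquad [x,v^*]=y.
\]
Thus $\ad_w^2=0$ for every basis vector $w\neq x$ of $\fh$. On the other hand, $\ad_x^2(v^*)=u$ does not lie in $[\fh,v^*]=\Span\{x^*,y\}$, so $\ad_x^2$ is not inner. Therefore
\[
o_\fk=0,\qquad o_\fg(x)=u\wedge v\ne0,\qquad \df(\fg)=1,\qquad\df(\fk)=0,
\]
and $\fh$ has no squaring at all.

\begin{Corollary}[The two cocycle conditions are independent]\label{indep}
For either parity, there are Lie superalgebras $\fg$ and $\fk$ in duality such that $c_\fk$ is a $1$-cocycle of the Lie superalgebra $\fk$, while $c_\fg$ is not a $1$-cocycle for any squaring on $\fg$. Moreover, every pair of non-negative integers equals $(\df(\fg),\df(\fk))$ for some Lie superalgebras satisfying \eqref{coc}.
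\end{Corollary}
\begin{proof}
The example proves the first assertion, by Theorem \ref{presc}(ii). For the second, take orthogonal direct sums of copies of $(\fh,\fg,\fk)$ and of $(\fh,\fk,\fg)$; the defects add.
\end{proof}

\subsection{Admissible $r$-matrices}
Let $\fg$ be a Lie superalgebra and $r\in\fg\otimes\fg$ an even symmetric tensor, viewed as a map $R\colon\fg^*\to\fg$. Following \cite[\S3.4]{BB2}, we call $r$ an \emph{$r$-matrix} if
\begin{equation}\label{cybe}
f([Rh,Rl])+h([Rl,Rf])+l([Rf,Rh])=0\qquad\text{for all }f,h,l\in\fg^*.
\end{equation}
The cobracket $\delta_r(x)=x\cdot r$ then defines the Lie bracket $[f,h]_r=h\circ\ad_{Rf}+f\circ\ad_{Rh}$ on $\fg^*$, and \eqref{cybe} reads $R[f,h]_r=[Rf,Rh]$.

The $r$-matrix is \emph{admissible} if $s_r(f):=f\circ\ad_{Rf}$ is a squaring for this bracket; it then yields a super Manin triple \cite[\S3.4]{BB2}. As in \cite{F}, it is \emph{non-trivial} if $\delta_r\ne0$, and \emph{triangular} if $r\in\Lambda^2\fg$. Non-symmetric tensors are also allowed in \cite{BB2}. Allowing them would not change Theorem \ref{rmat}, since a zero bracket gives $\delta_r=0$ for every $r$.

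The next lemma restates the criterion of \cite[\S3.4]{BB2}.

\begin{Lemma}[Admissibility]\label{adm}
An $r$-matrix is admissible if and only if $s(Rf)+R(s_r(f))$ is central in $\fg$ for every odd $f$. In particular:
\begin{enumerate}
\item[(a)] an $r$-matrix in $\fg_\ev\otimes\fg_\ev$ is admissible;
\item[(b)] an $r$-matrix in $\fg_\od\otimes\fg_\od$ is admissible if $s(\fg_\od)\subset\fz(\fg)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first two axioms of a squaring are clear. For the third, compute
\begin{align*}
[s_r(f),h]_r&=h\circ\ad_{R(s_r(f))}+f\circ\ad_{Rf}\circ\ad_{Rh},\\
[f,[f,h]_r]_r&=h\circ\ad_{Rf}^2+f\circ\ad_{Rh}\circ\ad_{Rf}+f\circ\ad_{[Rf,Rh]}.
\end{align*}
The sum of these expressions is $h\circ\ad_{s(Rf)+R(s_r(f))}$. In case (a), $Rf=0$. In case (b), $R(s_r(f))=0$.
\end{proof}

\begin{Theorem}[Existence of admissible $r$-matrices]\label{rmat}
Let $\fg$ be a Lie superalgebra.
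\begin{enumerate}
\item[(i)] There is a non-trivial admissible $r$-matrix on $\fg$ if and only if $[\fg,\fg]\ne0$.
\item[(ii)] Let $\K$ be algebraically closed. There is a non-trivial triangular admissible $r$-matrix on $\fg$ if and only if $\fg$ is of neither of the following types.
\begin{enumerate}
\item[(A)] The algebra $\fg_\ev$ is abelian or $3$-dimensional Heisenberg, and $[\fg_\ev,\fg_\od]=0$. Moreover, either $[\fg_\od,\fg_\od]=0$, or no two linearly independent odd elements commute.
\item[(B)] We have $\fg_\ev=\K t$ and $s=0$, and the operator $T=\ad_t|_{\fg_\od}$ is non-zero. Moreover, either $T$ is scalar, or $\dim\fg_\od=2$ and $T$ has trace $0$.
\end{enumerate}
In particular, every non-solvable $\fg$ has such an $r$-matrix.
\end{enumerate}
\end{Theorem}

For $\fg_\od=0$ and $\K$ algebraically closed, this is the result of Feldvoss \cite{F}. Our proof uses the tensors of rank at most $2$ familiar from \cite{M,F}.

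\begin{proof}
The left-hand side of \eqref{cybe} is alternating in $f,h,l$. If $r\in P\otimes P$ for a subalgebra $P$, it depends only on the restrictions of $f,h,l$ to $P$. So \eqref{cybe} holds whenever $\dim P\le2$.

(i) Necessity is clear. For a homogeneous $a\neq0$, the $r$-matrix $a\otimes a$ has cobracket $u\mapsto[u,a]\wedge a$. It is therefore non-trivial unless $[\fg,a]\subset\K a$. If $[\fg,a]\not\subset\K a$ for some even $a$, Lemma \ref{adm}(a) finishes the proof.

Otherwise $[\fg_\od,\fg_\ev]=0$ by parity, and $[a,b]\in\K a\cap\K b$ for all even $a,b$. So $\fg_\ev$ is central. As $[\fg,\fg]\neq0$, there are odd $a,u$ with $[u,a]\ne0$. Then $a\otimes a$ is non-trivial, and it is admissible by Lemma \ref{adm}(b).

(ii) For a plane $P=\Span\{a,b\}$, we have $u\cdot(a\wedge b)=0$ if and only if $\ad_u$ preserves $P$ and has trace $0$ on it.

\emph{Step 1.} Suppose that $\fg$ has no non-trivial triangular admissible $r$-matrix. By Lemma \ref{adm}(a), every $2$-dimensional subalgebra $P\subset\fg_\ev$ satisfies $[\fg,P]\subset P$, and all traces on $P$ vanish. This excludes $[a,b]=\lambda b\ne0$ in $\fg_\ev$. By Engel's theorem, $\fg_\ev$ is nilpotent.

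Assume $\dim\fg_\ev\ge2$ and take any $0\neq z\in\fz(\fg_\ev)$. The planes $\Span\{a,z\}\subset\fg_\ev$ show that $[\fg_\od,\fg_\ev]=0$ and $[\fg_\ev,\fg_\ev]\subset\K z$. If $\fg_\ev$ is not abelian, its centre is therefore a line, and it is a Heisenberg algebra. Its dimension is $3$: otherwise it would contain a commutative plane meeting the centre trivially, and such a plane is not an ideal.

So the theorem is reduced to the two cases treated below.

\emph{Step 2: $\fg_\ev$ is abelian or $3$-dimensional Heisenberg, and $[\fg_\ev,\fg_\od]=0$.} Here $\ad_x^2=0$ for all odd $x$, so $s(\fg_\od)$ is central.

Suppose that $\fg$ is not of type (A). Then there are linearly independent commuting odd elements $a,b$. We may take $a$ non-central: if both are central, replace $a$ by any non-central odd element. The $r$-matrix $a\wedge b$ is then non-trivial, and it is admissible by Lemma \ref{adm}(b).

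Conversely, let $\fg$ be of type (A), and let $r=r_0+r_1\in\Lambda^2\fg_\ev\oplus\Lambda^2\fg_\od$ satisfy \eqref{cybe}. If $\fg_\ev$ is abelian, $r_0$ is invariant. If $\fg_\ev$ has a basis $a,b,z=[a,b]$, write $r_0=\lambda\,a\wedge b+w\wedge z$. Then \eqref{cybe} at $(a^*,b^*,z^*)$ gives $\lambda^2=0$, so $r_0$ is again invariant.

For $f,h$ odd and $l$ even, \eqref{cybe} says that $[Rf,Rh]=0$. A non-zero $r_1$ has rank at least $2$. Hence either $r_1=0$ or $\fg_\od$ is central. In both cases $\delta_r=0$.

\emph{Step 3: $\fg_\ev=\K t$ and $T\ne0$.} Write $s(x)=q(x)t$. For odd $x,y$, we have $q(x)Ty=[x,[x,y]]\in\K\,Tx$. If $q(x)\ne0$, then $y=x$ gives $Tx=0$, and hence $T=0$. So $s=0$.

The even alternating tensors are now the elements of $\Lambda^2\fg_\od$, and all of them are admissible $r$-matrices. They are all trivial if and only if $T$ preserves every plane in $\fg_\od$ and has trace $0$ on it. For $\dim\fg_\od\ge3$, preserving all planes means that $T$ is scalar, and a scalar has trace $0$ on a plane. For $\dim\fg_\od\le2$ the condition is evident. This is exactly type (B).

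Finally, the algebras of types (A) and (B) are solvable.
\end{proof}

\subsection{Double extensions and the proof of Theorem \ref{main}}\label{proof}
Put $a=\df(\fg)$. Choose $y_1,\dots,y_a\in\fg_\od$ and $y_{a+1},\dots,y_n\in\fk_\od$ such that the operators $D_i:=\ad_{y_i}^2$ give bases of the two quotient spaces defining the defects.

Given an envelope, choose odd lifts $\hat y_i$ of the $y_i$, in $I^\perp\cap\hat\fg$ for $i\le a$ and in $I^\perp\cap\hat\fk$ for $i>a$. Put $e_i:=s(\hat y_i)$. We use the same letter $\B$ for the forms on $\fh$ and on its extensions.

\begin{Lemma}[The lower bound]\label{low}
The vectors $e_1,\dots,e_n$ are linearly independent modulo $I^\perp$, so $\dim I\ge n$. If $\dim I=n$, then $I$ is central, and every ideal of $I^\perp$ is an ideal of $\hat\fh$.
\end{Lemma}
\begin{proof}
The algebra $\hat\fh$ acts on $I^\perp/I=\fh$. An element of $I^\perp$ acts by the corresponding inner derivation, and $e_i$ acts by $D_i$. Suppose that $\sum\lambda_ie_i\in I^\perp$. Its component $\sum_{i\le a}\lambda_ie_i$ lies in $I^\perp\cap\hat\fg_\ev$, so $\sum_{i\le a}\lambda_iD_i\in\ad(\fg_\ev)$. Hence $\lambda_i=0$ for $i\le a$, and likewise for $i>a$.

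If $\dim I=n$, then $\hat\fh=I^\perp\oplus\Span\{e_i\}$. Since $\ad_{e_i}=\ad_{\hat y_i}^2$ and $\hat y_i\in I^\perp$, each $\ad_{e_i}$ preserves the ideals of $I^\perp$ and maps $\hat\fh$ into $I^\perp$. Thus $[\hat\fh,\hat\fh]\subset I^\perp$, and $I$ is central by invariance.
\end{proof}

Now let $x\in\fg_\od$ and $D=\ad_x^2$. Put $\tilde\fh=\K z\oplus\fh\oplus\K e$, with $e$ even and $p(z)=\eps$. Declare $z$ and $e$ isotropic and orthogonal to $\fh$, with $\B(z,e)=1$. Let $z$ be central, and set
\[
[u,v]_{\tilde\fh}=[u,v]+\B(Du,v)z,\qquad [e,u]_{\tilde\fh}=Du\qquad(u,v\in\fh).
\]
Write $\widetilde\ad$ for the adjoint action of $\tilde\fh$. Part (b) of the next lemma is the key point: adjoining one square creates no new obstruction.

\begin{Lemma}[Adjoining a square]\label{step}
\leavevmode
\begin{enumerate}
\item[(a)] With $\tilde\fg=\fg\oplus\K e$ and $\tilde\fk=\fk\oplus\K z$, the triple $(\tilde\fh,\tilde\fg,\tilde\fk)$ is a graded Manin triple, and $\widetilde\ad{}_x^2=\widetilde\ad_e$.
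\item[(b)] Let $w_i,b\in\fh$. If $\sum\lambda_i\ad_{w_i}^2+\ad_b=0$ on $\fh$, then $\sum\lambda_i\widetilde\ad{}_{w_i}^2+\widetilde\ad_b=0$ on $\tilde\fh$.
\item[(c)] If $x=y_1$ and $a\ge1$, then $\df(\tilde\fg)\le\df(\fg)-1$ and $\df(\tilde\fk)\le\df(\fk)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The form $\B$ is alternating, so $\B(Du,u)=0$ by \eqref{adj}. Hence the new bracket is alternating; it is even and leaves $\B$ invariant. The form $J$ of $\tilde\fh$ vanishes on $\fh$, and it vanishes when an argument is $z$. As $D$ is a self-adjoint derivation,
\[
J(e,u,v,w)=\B([Du,v]+[u,Dv],w)+\B([u,v],Dw)=0.
\]
So $\tilde\fh$ is a Lie algebra. The subspaces $\tilde\fg$ and $\tilde\fk$ are isotropic. They are subalgebras, because $D\fg\subset\fg$ and $\B(\fg,\fg)=0$.

Since $Dx=0$, the operator $\widetilde\ad_x$ kills $z$ and $e$ and agrees with $\ad_x$ on $\fh$. Its square is therefore $\widetilde\ad_e$.

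(b) Denote the operator on $\tilde\fh$ by $E$. It is self-adjoint, kills $z$, and maps $\fh$ into $\K z$. All brackets below are taken in $\tilde\fh$. By (a) and the Jacobi identity,
\[
[b,e]=[x,[b,x]],\qquad [w,[w,e]]=[w,[x,[x,w]]]=[x,[w,[w,x]]].
\]
Thus $Ee=[x,Ex]$. This vanishes, since $Ex\in\K z$ is central. For $u\in\fh$, we get $Eu=\B(Eu,e)z=\B(u,Ee)z=0$.

(c) For $w\in\fg_\od=\tilde\fg_\od$, there is a relation $\ad_w^2=\sum_{i\le a}\lambda_i\ad_{y_i}^2+\ad_b$ with $b\in\fg_\ev$. By (b), it persists in $\tilde\fh$, where $\widetilde\ad{}_{y_1}^2=\widetilde\ad_e$. This gives the first inequality. The relations for $w\in\fk_\od$ persist as well. The only possible new odd basis vector of $\tilde\fk$ is $z$, which is central. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Lemma \ref{low}.

(ii) We use induction on $n$. If $n=0$, choose bases of $\fg_\od$ and of $\fk_\od$. For each basis vector $w$, the operator $\ad_w^2$ lies in $\ad(\fg_\ev)$ or in $\ad(\fk_\ev)$, respectively. Lemma \ref{jac} then gives a squaring on $\fh$ that preserves $\fg$ and $\fk$.

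Let $n>0$. By symmetry we may assume $a\geq1$. Form $\tilde\fh$ with $x=y_1$. By Lemma \ref{step}(c) and induction, $\tilde\fh$ has an envelope $(\hat\fh,I')$ with
\[
\dim I'=\df(\tilde\fg)+\df(\tilde\fk)\le n-1,
\]
obtained by double extensions. Let $I$ be the preimage of $\K z$ in $I'^\perp$. It is an ideal of $I'^\perp$, and hence of $\hat\fh$, by Lemma \ref{low}. It is graded, isotropic, and the sum of its intersections with $\hat\fg$ and $\hat\fk$. Moreover,
\[
I^\perp/I=(\K z\oplus\fh)/\K z=\fh.
\]
So $(\hat\fh,I)$ is an envelope of $\fh$ with $\dim I\le n$. Equality holds by (i).

(iii) Let $\dim I=n$. By Lemma \ref{low}, $I$ is central. Let $z_1,\dots,z_n$ be the basis of $I$ dual to $e_1,\dots,e_n$. The $z_i$ have parity $\eps$; they lie in $\hat\fk$ for $i\le a$ and in $\hat\fg$ for $i>a$.

For $i\le a$, replace $e_i$ by $e_i+\sum_{j>a}\B(e_i,e_j)z_j$. This vector lies in $\hat\fg$, and it is even, because the coefficients vanish when $\eps=\od$. The replacement does not change $\ad_{e_i}$, and it makes $\Span\{e_i\}$ isotropic.

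The orthogonal complement of all the $z_i$ and $e_i$ projects isomorphically onto $I^\perp/I=\fh$. Thus
\[
\hat\fh=\Span\{z_i\}\oplus\fh\oplus\Span\{e_i\}.
\]
In this description the grading, the form and the subspaces $\hat\fg$, $\hat\fk$ do not depend on the envelope.

It remains to show that the form $\Omega$ of $\hat\fh$, which determines the bracket, does not depend on the envelope either. It vanishes when an argument lies in $I$, and it restricts to the given trilinear form on $\fh$. By \eqref{adj},
\[
\Omega(e_i,w,w')=\B([\hat y_i,w],[\hat y_i,w'])\qquad\text{for all }w,w'\in\hat\fh.
\]
Both brackets lie in $I^\perp$, so the right-hand side can be computed in $I^\perp/I$. There, $[\hat y_i,e_j]$ becomes $D_jy_i$. Hence, for $u,v\in\fh$,
\begin{gather*}
\Omega(e_i,u,v)=\B([y_i,u],[y_i,v]),\qquad \Omega(e_i,e_j,u)=\B(D_jy_i,[y_i,u]),\\
\Omega(e_i,e_j,e_k)=\B(D_jy_i,D_ky_i).
\end{gather*}
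These values depend only on $\fh$ and the chosen $y_i$, which gives the required isomorphism. The assertion about the squarings follows from Lemma \ref{jac}.
\end{proof}

\section{Symplectic forms and Manin triples}
In this section $\K$ is algebraically closed.

\subsection{The splitting problem}
We say that a Lie superalgebra $\fg$ with an even NIS $\B$ \emph{splits} if there is a super Manin triple $(\fg,\fa,\fb)$ with the form $\B$. This requires $\B$ to be alternating, so we assume that it is.

Let $S\subset\K\setminus\{0\}$ be a finite set. Denote by $\mathcal C(S)$ the class of triples $(\fg,\B,\omega)$ such that $\B$ is an even alternating NIS, $\omega=\B(\Delta(\cdot),\cdot)$ is symplectic, and the spectrum of $\Delta$ lies in $S$. A \emph{line} in $S$ is a three-element subset with sum $0$. A subset is \emph{sum-free} if it contains no line.

\begin{Theorem}[When a symplectic form forces a splitting]\label{split}
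\leavevmode
\begin{enumerate}
\item[(i)] All members of $\mathcal C(S)$ split if and only if $S$ is sum-free. Otherwise, there is a counterexample that is nilpotent of class at most $3$.
\item[(ii)] All $2$-step nilpotent members of $\mathcal C(S)$ split if and only if $S$ is a union of two sum-free sets.
\item[(iii)] The class $\mathcal C(\mathbb F_8^\times)$ contains $2$-step nilpotent Lie superalgebras, of superdimensions $2254|0$ and $966|1288$, that are not Manin triples with respect to \emph{any} NIS.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of the ``if'' parts of \textup{(i)} and \textup{(ii)}]
The generalized eigenspaces $\fg^\alpha$ of $\Delta$ are graded and mutually orthogonal. They satisfy $[\fg^\alpha,\fg^\beta]\subset\fg^{\alpha+\beta}$ and $\fg^0=0$. For odd $x\in\fg^\alpha$, we have $\Delta s(x)=[\Delta x,x]\in\fg^{2\alpha}=0$, so $s(x)=0$. If $S$ is sum-free, then $\fg$ is abelian. It is therefore enough to treat (ii).

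Let $\fg$ be $2$-step nilpotent, and let $S=S_1\sqcup S_2$ with both parts sum-free. The subspace $[\fg,\fg]$ is graded and $\Delta$-stable. It is isotropic, because $[\fg,\fg]\subset\fz(\fg)=[\fg,\fg]^\perp$. As $\B$ is alternating, we can write $\fg^\alpha=V^\alpha\oplus Z^\alpha$, with both summands graded and isotropic and with $Z^\alpha\supset[\fg,\fg]\cap\fg^\alpha$. Each $Z^\alpha$ is orthogonal to $[\fg,\fg]$, and hence central. Put
\[
\fa_i=\bigoplus_{\alpha\in S_i}V^\alpha\oplus\bigoplus_{\alpha\in S\setminus S_i}Z^\alpha\qquad(i=1,2).
\]
These subspaces are isotropic and complementary. For $\alpha,\beta\in S_i$, we have $[V^\alpha,V^\beta]\subset Z^{\alpha+\beta}$ and $\alpha+\beta\notin S_i$. So $\fa_i$ is closed under the bracket. It is closed under the squaring, since $s$ vanishes on each $\fg^\alpha_\od$.
\end{proof}

\subsection{The counterexamples}
The counterexamples come from a dimension count, of the kind used for skew forms in \cite{BGH}, combined with a colouring argument. Let $V=\bigoplus_{\alpha\in S}V_\alpha$ with $\dim V_\alpha=2k-1$. Say that a $k$-dimensional subspace $U\subset V$ is \emph{spread over} $\ell\subset S$ if it projects injectively to $V_\alpha$ for each $\alpha\in\ell$.

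\begin{Lemma}[Generic forms]\label{gen}
Let $\mathcal E$ be a family of non-empty subsets of $S$ such that every $2$-colouring of $S$ has a monochromatic member of $\mathcal E$. Let $\mathcal T$ be a vector space of multilinear forms on $V$. Suppose that, for every $U$ spread over a member of $\mathcal E$, the restrictions to $U$ of the forms in $\mathcal T$ span a space of dimension greater than $k(\dim V-k)$.

Then, for all $\Phi$ in a non-empty Zariski open subset of $\mathcal T$, the space $V$ is not a sum of two subspaces on each of which $\Phi$ vanishes.
\end{Lemma}
\begin{proof}
The Grassmannian of $k$-dimensional subspaces has dimension $k(\dim V-k)$. Hence the pairs $(U,\Phi)$ with $U$ spread over a member of $\mathcal E$ and $\Phi|_U=0$ form a variety of dimension less than $\dim\mathcal T$. Take $\Phi$ outside the closure of its projection to $\mathcal T$.

Suppose that $V=A+A'$ and that $\Phi$ vanishes on $A$ and on $A'$. For each $\alpha$, one of these two subspaces has a projection to $V_\alpha$ of dimension at least $k$. Colour $\alpha$ by such a subspace. Some $\ell\in\mathcal E$ is monochromatic, say of colour $A$. A generic $k$-dimensional subspace of $A$ is spread over $\ell$, which contradicts the choice of $\Phi$.
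\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{split}\textup{(ii)}]
Suppose that $S$ is not a union of two sum-free sets. Let $\mathcal E$ be the set of its lines, and let
\[
\mathcal T=\bigoplus_{\{\alpha,\beta,\gamma\}\in\mathcal E}V_\alpha^*\wedge V_\beta^*\wedge V_\gamma^*\subset\Lambda^3V^*.
\]
For $\Omega\in\mathcal T$, let $\fg=V\oplus V^*$, where $V^*$ is central and $[u,v]=\Omega(u,v,\cdot)$ for $u,v\in V$. This is a $T^*$-extension in the sense of \cite{Bor}. The natural pairing $\B$ is an alternating NIS. The operator $\Delta$ equal to $\alpha$ on $V_\alpha\oplus V_\alpha^*$ is an invertible self-adjoint derivation with $\B(\Delta u,u)=0$ for all $u$. So the purely even algebra $\fg$ belongs to $\mathcal C(S)$.

If $\fg=\fa\oplus\fb$ is a splitting, the projections of $\fa$ and $\fb$ span $V$. The form $\Omega$ vanishes on both projections, because $\B([\fa,\fa],\fa)=\B([\fb,\fb],\fb)=0$.

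If $U$ is spread over a line, the three restriction maps $V_\alpha^*\to U^*$ are onto. Hence $\mathcal T\to\Lambda^3U^*$ is onto. For large $k$ we have $\binom k3>k(|S|(2k-1)-k)$. By Lemma \ref{gen}, a generic $\Omega$ gives an algebra that does not split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}\textup{(iii)}]
In any $2$-colouring of $S=\mathbb F_8^\times$, one colour occurs at least four times, and so contains an $\mathbb F_2$-basis $\alpha,\beta,\gamma$. If this colour contains no line, then $\{\alpha+\beta,\beta+\gamma,\alpha+\gamma\}$ is a line of the other colour. So the preceding construction applies. The inequality $\binom k3>k(13k-7)$ holds for $k=81$, which gives $\dim V_\alpha=161$ and $\dim\fg=2254$.

For a line $\{\alpha,\beta,\gamma\}$ and $u\in V_\alpha$, let $M_u$ be the matrix of $\Omega(u,\cdot,\cdot)$ on $V_\beta\times V_\gamma$. We impose two more open conditions on $\Omega$:
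\begin{enumerate}
\item[(a)] for each ordered line, $M_u$ is invertible for generic $u\in V_\alpha$;
\item[(b)] for one fixed ordered line, the equations $M_uX=Y^tM_u$ ($u\in V_\alpha$) force $X=Y$ to be scalar.
\end{enumerate}
Each can be satisfied. For (a), take the tensor $\sum u_iv_iw_i$ on every line. For (b), let the $M_u$ include the identity, a diagonal matrix with distinct entries, and the matrix with all entries $1$. So a generic $\Omega$ satisfies (a), (b) and the conclusion of Lemma \ref{gen}.

Let $\B'$ be any NIS on $\fg$. Define $T\in\End(V)$ by $\xi(Tw)=\B'(\xi,w)$ for $\xi\in V^*$ and $w\in V$. Then
\[
\B'([u,v],w)=\Omega(u,v,Tw)\qquad(u,v,w\in V).
\]
The left-hand side is alternating. Hence $[v,Tv]=0$ and $\Omega(u,v,Tw)=\Omega(u,Tv,w)$.

By (a), the centralizer in $V$ of a generic $v\in V_\alpha$ is $V_\alpha$. So $T$ preserves each $V_\alpha$. For every ordered line, its blocks satisfy $M_uT_\gamma=T_\beta^tM_u$. By (b), one block is scalar. Any two points of $S$ lie on a line, so (a) shows that $T$ is scalar.

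Therefore $\B'([\cdot,\cdot],\cdot)$ is a multiple of $\B([\cdot,\cdot],\cdot)$; both forms vanish when an argument is central. The multiple is non-zero, since $\B'$ is non-degenerate. A Manin decomposition for $\B'$ would again write $V$ as a sum of two subspaces on which $\Omega$ vanishes. So there is none.

To obtain a non-zero odd part, choose a non-zero additive map $\chi\colon\mathbb F_8\to\mathbb F_2$, and give $V_\alpha\oplus V_\alpha^*$ the parity $\chi(\alpha)$. Since $\ad_u^2=0$ for all $u$, Lemma \ref{jac} gives a squaring that vanishes on a basis of odd eigenvectors of $\Delta$. The formula in the proof of that lemma shows that $\Delta s(x)=[\Delta x,x]$. We obtain a member of $\mathcal C(S)$ of superdimension $966|1288$ with the same underlying Lie algebra.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{split}\textup{(i)}]
We may assume that $S=\{\alpha_1,\alpha_2,\alpha_3\}$ is a line. Write $V=V_1\oplus V_2\oplus V_3$. For $i<j$, choose $F_{ij}\in\Lambda^2V_i^*\otimes\Lambda^2V_j^*$. The formula
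\[
(x\otimes y,\ x'\otimes y')\mapsto F_{ij}(x,x';y,y')
\]
defines an alternating form on $V_i\otimes V_j$. Let $W_{ij}$ be the quotient by its radical, and let $W$ be the orthogonal sum of the $W_{ij}$. Let $\mu\colon V\times V\to W$ be the alternating map that vanishes on each $V_i\times V_i$ and sends $(x,y)\in V_i\times V_j$ to the class of $x\otimes y$.

On $\fg=V\oplus W\oplus V^*$, take the orthogonal sum $\B$ of the form on $W$ and the natural pairing. Let $V^*$ be central and $[W,W]=0$, and put
\[
[u,v]=\mu(u,v),\qquad [u,w]=\B(\mu(u,\cdot),w)\in V^*\qquad(u,v\in V,\ w\in W).
\]
The form $\B$ is alternating and invariant. On vectors taken from the summands, the form $J$ of \eqref{J} can be non-zero only for $x,x'\in V_i$ and $y,y'\in V_j$ with $i<j$. There it equals
\[
F_{ij}(x,x';y,y')+F_{ij}(x,x';y',y)=0.
\]
So $\fg$ is a Lie algebra, nilpotent of class at most $3$. Let $\Delta$ be $\alpha_i$ on $V_i\oplus V_i^*$ and $\alpha_i+\alpha_j$ on $W_{ij}$. It is an invertible self-adjoint derivation with $\B(\Delta u,u)=0$ for all $u$. Hence $\fg$ belongs to $\mathcal C(S)$.

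The form $\Phi(u,v,u',v')=\B(\mu(u,v),\mu(u',v'))$ on $V$ depends linearly on the $F_{ij}$. Let $\mathcal T$ be the space of these forms. If $\fa$ is an isotropic subalgebra, then $\B([\fa,\fa],[\fa,\fa])=0$, so $\Phi$ vanishes on the projection of $\fa$ to $V$. Let $\mathcal E$ consist of the three two-element subsets of $S$; one of them is monochromatic in any $2$-colouring.

Suppose that $U$ is spread over $\{\alpha_i,\alpha_j\}$, and let $u_1,\dots,u_k$ be a basis of $U$. Set the other two tensors equal to $0$. Then $F_{ij}$ pulls back to an arbitrary $F\in\Lambda^2U^*\otimes\Lambda^2U^*$, and on $U$ we have
\[
\Phi(a,b,c,d)=F(a,c;b,d)+F(a,d;b,c)+F(b,c;a,d)+F(b,d;a,c).
\]
For $p<q<r<t$, take $F=(u_p^*\wedge u_r^*)\otimes(u_q^*\wedge u_t^*)$. Then $\Phi$ equals $1$ at $(u_p,u_q,u_r,u_t)$ and $0$ at every other increasing quadruple of basis vectors. So the restrictions to $U$ span a space of dimension at least $\binom k4$. For $k=14$, this exceeds $k(\dim V-k)=k(5k-3)$. By Lemma \ref{gen}, a generic choice of the $F_{ij}$ gives an algebra that does not split.
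\end{proof}

\begin{Remark}[Double extensions do not suffice]\label{noDE}
Problem (4)(i) of \cite[\S5]{BB2} asks whether every Lie superalgebra with an even NIS and a symplectic form is a double extension of one whose dimension is smaller by $2$. Such an extension has a non-zero centre.

Let $L$ be the simple Lie algebra with basis $x_1,x_2,x_3$ and $[x_i,x_j]=x_k$ for $\{i,j,k\}=\{1,2,3\}$. Let $\{\alpha_1,\alpha_2,\alpha_3\}$ be a line. On $L\ltimes L^*$, take the natural pairing and the derivation equal to $\alpha_i$ on $x_i$ and $x_i^*$. They give an even NIS and a symplectic form, while the centre is zero. So the answer is negative.
\end{Remark}

\section{Conclusion and outlook}

(1) The two conditions on the squarings in \cite{BB2} are independent. For even and odd forms alike, the failure of a graded Manin triple to be a super Manin triple is measured by two defects. It is repaired, in an essentially unique minimal way, by $\df(\fg)+\df(\fk)$ double extensions.

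\smallskip
(2) Over any field of characteristic $2$, a non-zero bracket is enough for a non-trivial admissible $r$-matrix to exist. Our classification in the triangular case needs an algebraically closed field, in order to find $2$-dimensional subalgebras of $\fg_\ev$.

\textbf{Open problem:} Extend Theorem \ref{rmat}(ii) to arbitrary fields of characteristic $2$.

\smallskip
(3) The splitting theorem of \cite{BBM,BaB} fails in characteristic $2$. The only spectra that force a splitting are those that force the algebra to be abelian. Our counterexamples are generic, and we have not tried to minimize their dimensions.

\textbf{Open problem:} Find the least dimension of a member of some $\mathcal C(S)$ that does not split, and decide whether such an algebra can be simple.

\end{document}
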